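# A zero–one law for the zero-viscosity limit of the Navier–Stokes equations with non-slip boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the zero-viscosity limit with non-slip boundary condition, for smooth data in smooth domains, to one Liouville problem at unit viscosity: can a statistically homogeneous and stationary flow in the half-space have finite dissipation per unit area and nonzero drag? If not, Leray–Hopf solutions, and all approximations that resolve the viscous wall layer, converge to every smooth Euler flow in every smooth bounded domain. If so, some such approximation fails to converge for every Euler flow that slips. In two dimensions we prove the Liouville theorem when the wall pressure is constant along the wall. This gives a necessary and sufficient condition for the limit in terms of the wall pressure alone. The general Liouville problem is left open.

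## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a smooth bounded domain. We study the limit $\nu\to0$ of
$$\partial_tu^\nu+\operatorname{div}(u^\nu\otimes u^\nu)-\nu\Delta u^\nu+\nabla p^\nu=f^\nu,\qquad \operatorname{div}u^\nu=0,\qquad u^\nu|_{\partial\Omega}=0. \tag{1.1}$$
The expected limit is a solution $u^e\in C^\infty(\overline\Omega\times[0,T])$ of the Euler equations with a smooth force $f$:
$$\partial_tu^e+\operatorname{div}(u^e\otimes u^e)+\nabla p^e=f,\qquad\operatorname{div}u^e=0,\qquad u^e\cdot n|_{\partial\Omega}=0. \tag{1.2}$$

Convergence is known when Prandtl's expansion can be justified. This was done for analytic data by Sammartino and Caflisch [SC]. For vorticity supported away from the wall it was done by Maekawa [M] in the half-plane and by Fei, Tao and Zhang [FTZ] in the half-space; see also [KVW], and [GMM] for the Gevrey class. In Sobolev regularity the expansion is unstable [GN], but this does not decide convergence in $L^2$. Numerical experiments point in both directions [NFS, CB].

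For general data the results are conditional. Kato [K] showed that convergence is equivalent to the vanishing of the dissipation in a layer of width $O(\nu)$. Other criteria are in [TW, Ke, CKV, BT]; Temam and Wang [TW] include power-law bounds on the wall pressure among their sufficient conditions. The work closest to ours is that of Vasseur and Yang [VY1, VY2]. By rescaling near the wall, they bounded the limiting value of $\|u^\nu-u^e\|_{L^2}^2$ by a constant times the cube of the slip velocity. They left open whether this constant can be zero.

One may suspect that the answer depends on the curvature of the wall, the pressure gradient, or the onset of separation. We show that, in a natural class of approximations, it depends on none of these.

Write $H=\{(x,y):x\in\mathbb R^{d-1},\,y>0\}$, and $V=(V',V_d)$ for vector fields on $H$.

**Definition 1.1.** A *wall layer* is a random element $V$ of $L^2_{loc}(\overline H\times\mathbb R)$ with the following properties.

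- Its law is invariant under translations of $x$ and of the time $s$.
- Almost surely $\nabla V\in L^2_{loc}(\overline H\times\mathbb R)$, $V|_{y=0}=0$, and $V$ is a weak solution of the unforced Navier–Stokes equations with viscosity $1$.
- Its dissipation $D(V)=\int_0^\infty\langle|\nabla V|^2\rangle\,dy$ is finite.

Here $\langle F\rangle(y)=\mathbb E\int_{[0,1]^d}F(x,y,s)\,dx\,ds$.

By Lemma 2.1, the *drag*
$$\tau(V)=\partial_y\langle V'\rangle-\langle V'V_d\rangle\in\mathbb R^{d-1}$$
does not depend on $y$, and
$$\kappa_d:=\sup_{V\ne0}\frac{|\tau(V)|^3}{D(V)^2}\in[0,2].$$
We put $\kappa_d=0$ if there is no nonzero wall layer.

Next we specify the approximations. Let $\rho=\operatorname{dist}(\cdot,\partial\Omega)$.

**Definition 1.2.** A *resolved family* for $u^e$ is a sequence $\nu\to0$ together with weak solutions $u^\nu\in C_w([0,T];L^2)\cap L^2(0,T;H^1_0)$ of (1.1), with right-hand side $f^\nu+\operatorname{div}G^\nu$, such that:

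- **(R1)** $u^\nu(0)\to u^e(0)$ in $L^2$, and $f^\nu\to f$ in $L^1(0,T;L^2)$.
- **(R2)** $\frac12\|u^\nu(t)\|^2+\nu\int_0^t\|\nabla u^\nu\|^2\le\frac12\|u^\nu(0)\|^2+\int_0^t(f^\nu,u^\nu)+o(1)$, uniformly in $t$.
- **(R3)** $\|G^\nu\|_{L^1(\Omega\times(0,T))}\to0$, and $\nu^{-1}\int_0^T\!\int_{\{\rho<Y\nu\}}|G^\nu|\to0$ for every $Y>0$.

Here $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$. Test fields are $C^1$, divergence free, and vanish on $\partial\Omega$.

Leray–Hopf solutions satisfying (R1), which is Kato's setting, form a resolved family with $G^\nu=0$. In general $G^\nu$ is a consistency error, as in the approximate solution sequences of DiPerna and Majda [DM]. The second part of (R3) says that this error is also negligible on the viscous scale at the wall.

**Theorem 1.3.**

1. *For every $\Omega$, every $u^e$ and every resolved family,*
$$\limsup_{\nu\to0}\sup_{t\le T}\tfrac12\|u^\nu(t)-u^e(t)\|^2\le\frac4{27}\,\kappa_d\,e^{2T\|\nabla u^e\|_\infty}\int_0^T\!\!\int_{\partial\Omega}|u^e|^3 .$$
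2. *Suppose that $\kappa_d>0$. For every $\Omega$ and every $u^e$ that is not identically zero on $\partial\Omega\times[0,T]$, there is a resolved family of smooth fields, with $f^\nu=f$, such that*
$$\liminf_{\nu\to0}\sup_{t\le T}\|u^\nu(t)-u^e(t)\|>0.$$

Thus, in each dimension, the following are equivalent:

- every wall layer has zero drag;
- all resolved families converge, for *all* domains and Euler flows;
- all resolved families converge, for *one* domain and *one* Euler flow that slips.

In particular, a counterexample to the zero-viscosity limit in any smooth bounded domain, with any smooth force, would produce an exact unforced flow over a flat wall with finite dissipation and nonzero drag.

Our second result concerns the exact equations in the plane. Let $\sigma$ be arclength on $\partial\Omega$. For $\zeta\in C_c^\infty(\mathbb R^2)$ and small $\nu$, set
$$P^\nu_\zeta(\sigma,t)=\iint p^\nu(\sigma+\nu x,\,t+\nu s)\,\partial_x\zeta(x,s)\,dx\,ds,\qquad 0<t<T.$$

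**Theorem 1.4.** *Let $d=2$. Let $u^\nu$ be the Leray solutions of (1.1) with $f^\nu=f$ and $u^\nu(0)\to u^e(0)$ in $L^2$. Then $u^\nu\to u^e$ in $L^\infty(0,T;L^2)$ if and only if $P^\nu_\zeta\to0$ in measure on $\partial\Omega\times(0,T)$ for every $\zeta$.*

Since $\int\partial_x\zeta\,dx=0$, convergence holds as soon as
$$\sup_{|h|\le\nu}\int_0^T\!\!\int_{\partial\Omega}|p^\nu(\sigma+h,t)-p^\nu(\sigma,t)|\,d\sigma\,dt\to0 .$$
For example, it suffices that the wall pressure be $o(\nu^{-\beta})$ in $L^1(0,T;W^{\beta,1}(\partial\Omega))$ for some $\beta\in(0,1]$. No bound on the velocity is assumed.

**What is not proved.** We do not determine whether $\kappa_d=0$, so the zero-viscosity limit problem remains open. The logarithmic law of the wall would give infinite dissipation whenever the drag is nonzero. It therefore suggests that $\kappa_d=0$, but this is only a heuristic. Also, the families in part 2 of Theorem 1.3 have $G^\nu\neq0$. We do not claim that $\kappa_d>0$ yields a counterexample among unforced solutions.

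The proofs rest on the following ideas.

1. We test the equation with Kato's corrector of width $c\nu$. For small $c$, only a linear functional of $u^\nu$ remains.
2. We rescale by $\nu$ around a random point of the wall. Laws of local blow-ups are used in this way in variational problems [AM, SS]. Unique continuation from the wall gives compactness without any pressure estimate.
3. For the converse, we cut a wall layer into a compactly supported cell. The obstacle is a pressure gradient that is uniform in space and oscillates in time. We cancel it by combining reflected and time-shifted copies.
4. We cover a piece of the wall by cells. A thin growing layer of oscillations, as in [DS, BSW], supplies their drag. With velocity scale $a$, the work of the drag has order $a^2$, while all energy costs have order $a^3$.
5. In two dimensions, a constant wall pressure is a Neumann condition for the vorticity. Reflection and renormalization then force the layer to vanish. A different half-plane Liouville theorem, for ancient solutions, is in [GHM].

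Section 2 collects the basic tools. Section 3 proves part 1 of Theorem 1.3 from a blow-up proposition, which is established in Section 4. Sections 5 and 6 prove part 2, and Section 7 proves Theorem 1.4. The appendix contains an oscillation lemma.

## 2. Functional framework

We use $(\nabla u)_{ij}=\partial_ju_i$ and $(\operatorname{div}G)_i=\partial_jG_{ij}$, and we write
$$\mathcal N_\nu(u)=\partial_tu+\operatorname{div}(u\otimes u)-\nu\Delta u.$$

### 2.1. Wall layers

**Lemma 2.1.** *For a wall layer, $\langle|V|^2\rangle(y)\le Dy$, and $\langle|V|^2\rangle(y)=o(y)$ as $y\to\infty$. The drag does not depend on $y$, and $|\tau|^3\le2D^2$.*

*Proof.* Integration from the wall gives the first bound. It also gives, for $y>y_0$,
$$\langle|V|^2\rangle^{1/2}(y)\le(Dy_0)^{1/2}+\Big(y\int_{y_0}^\infty\langle|\nabla V|^2\rangle\Big)^{1/2},$$
which implies the second.

Take $e\in\mathbb R^{d-1}$, $\beta\in C_c^\infty(0,\infty)$ and $\xi\in C_c^\infty(\mathbb R^d)$, $\xi=\xi(x,s)$. Test the equation with $(e\,\xi\beta',\,-(e\cdot\nabla_x\xi)\beta)$ and take expectations. By stationarity, all terms containing a derivative of $\xi$ vanish. Hence $\int\tau(y)\beta''\,dy=0$, so $\tau(y)$ is affine. Since $\int_0^L|\tau(y)|\,dy\le(DL)^{1/2}+o(L^2)$, it is constant.

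Averaging over $0<y<h$ gives $|\tau|\le(D/h)^{1/2}+Dh/4$. Take $h=D^{-1/3}$. ∎

The field $aV(ax,ay,a^2s)$ is a wall layer with drag $a^2\tau$ and dissipation $a^3D$. Rotations in $x$ also preserve wall layers, and so does conditioning on a translation-invariant event.

### 2.2. A compactness lemma

Let $B_R=(-R,R)^{d-1}\times(0,R)$ and $Z_R=B_R\times(-R,R)$.

**Lemma 2.2.** *For $R,\delta>0$ there are a constant $C$ and finitely many divergence-free $\psi_j\in C_c^\infty(B_R)$ such that*
$$\|w\|_{L^2(B_R)}\le\delta\|\nabla w\|_{L^2(B_R)}+C\sum_j\Big|\int w\cdot\psi_j\Big|$$
*for all divergence-free $w\in H^1(B_R)$ that vanish on $\{y=0\}$.*

*Proof.* Otherwise Rellich's theorem produces such a field $w\ne0$ that is orthogonal to all divergence-free test fields. Then $w$ is a gradient. Its extension by zero to $y<0$ lies in $H^1$ and has zero curl and divergence. The extension is therefore harmonic and vanishes on an open set, so $w=0$. ∎

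### 2.3. Correctors and charts

Near $\partial\Omega$ let $n=\nabla\rho$. Fix $B\in C^\infty([0,\infty))$ supported in $[0,1]$, with $B(0)=0$ and $B'(0)=1$. For a smooth field $\varphi$ tangent to $\partial\Omega$, Kato's corrector is
$$K_h[\varphi]=\operatorname{div}\big(hB(\rho/h)(\varphi\otimes n-n\otimes\varphi)\big).$$
It is divergence free, is supported in $\{\rho\le h\}$, and equals $\varphi$ on $\partial\Omega$. On its support,
$$|K_h|+|\partial_tK_h|\le C,\qquad\nabla K_h=h^{-1}B''(\rho/h)\,\varphi\otimes n+O(1). \tag{2.1}$$
We also use the inequality
$$\int_{\{\rho<h\}}|u|^2\le Ch^2\int_{\{\rho<h\}}|\nabla u|^2,\qquad u\in H_0^1(\Omega). \tag{2.2}$$

A *chart at* $x_0\in\partial\Omega$ is a map $\Phi(x,y)=\gamma(x)+y\,n(\gamma(x))$, where $\gamma$ parametrizes $\partial\Omega$, $\gamma(0)=x_0$, and $\nabla\Phi(0)$ is orthogonal. We rotate the coordinates so that $\nabla\Phi(0)=I$. If $d=2$, $\gamma$ is the arclength parametrization. The pull-back
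$$\Phi^*u=(\det\nabla\Phi)(\nabla\Phi)^{-1}u\circ\Phi$$
preserves the divergence-free and non-slip conditions. We call its inverse the push-forward.

## 3. The error estimate and proof of Theorem 1.3(1)

By (R1) and (R2), both $\sup_t\|u^\nu\|$ and $\nu\int_0^T\|\nabla u^\nu\|^2$ are bounded. Fix $c\in(0,1)$. On $\partial\Omega\times(0,T)$ define
$$\ell^\nu(x,t)=-\frac1c\int_0^{c\nu}B''\Big(\frac y{c\nu}\Big)\,\partial_y\big[u^\nu(x+yn,t)\big]\,dy .$$
This is bounded in $L^2$ by the Cauchy–Schwarz inequality. Along a subsequence, $\ell^\nu\rightharpoonup\ell$ in $L^2$, and $\nu|\nabla u^\nu|^2dx\,dt$ converges weakly to a measure $\mu$ on $\overline\Omega\times[0,T]$.

Let $\varepsilon(x,t)$ be the density of the absolutely continuous part of $\mu|_{\partial\Omega\times(0,T)}$, and let $\ell'$ be the tangential part of $\ell$. For a wall layer, set
$$\ell_c(V)=-\frac1c\int_0^cB''(y/c)\,\partial_y\langle V'\rangle\,dy .$$

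**Proposition 3.1.** *For almost every $(x_0,t_0)\in\partial\Omega\times(0,T)$ there is a wall layer $V$ with $D(V)\le\varepsilon(x_0,t_0)$ and $\ell_c(V)=\ell'(x_0,t_0)$.*

We postpone the proof to Section 4. Since $\int B''=-1$, Lemma 2.1 gives $|\ell_c(V)-\tau(V)|\le CcD(V)$. Therefore
$$|\ell'|\le\kappa_d^{1/3}\varepsilon^{2/3}+Cc\,\varepsilon\quad\text{almost everywhere}. \tag{3.1}$$
In this section $C$ does not depend on $c$.

*Proof of Theorem 1.3(1).* Test the equation with $u^e-K$, where $K=K_{c\nu}[u^e]$. We have $\|K\|+\|\partial_tK\|\to0$. The terms containing $G^\nu$ tend to zero by (R3). By (2.1) and (2.2),
$$\Big|\int_0^t\!\!\int u^\nu\otimes u^\nu:\nabla K\Big|\le Cc+o(1),\qquad\nu\int_0^t\!\!\int\nabla u^\nu:\nabla K=-\int_0^t\!\!\int_{\partial\Omega}\ell^\nu\cdot u^e+o(1).$$
Hence, uniformly in $t$,
$$(u^\nu,u^e)\Big|_0^t=\int_0^t\!\!\int\big(u^\nu\cdot\partial_tu^e+u^\nu\otimes u^\nu:\nabla u^e+f\cdot u^e\big)-\int_0^t\!\!\int_{\partial\Omega}\ell^\nu\cdot u^e+O(c)+o(1).$$
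Let $E=\frac12\|u^\nu-u^e\|^2$. Combining this identity with (1.2), (R1), (R2) and the energy equality for $u^e$, we get
$$E(t)\le2\|\nabla u^e\|_\infty\int_0^tE+A^\nu(t)+Cc+o(1), \tag{3.2}$$
where
$$A^\nu(t)=\int_0^t\!\!\int_{\partial\Omega}\ell^\nu\cdot u^e-\nu\int_0^t\|\nabla u^\nu\|^2 .$$
If $t_\nu\to t$, weak convergence and lower semicontinuity give
$$\limsup A^\nu(t_\nu)\le\int_0^t\!\!\int_{\partial\Omega}(\ell'\cdot u^e-\varepsilon).$$
For $U\ge0$ we have $\sup_{\varepsilon\ge0}(\kappa_d^{1/3}\varepsilon^{2/3}U-\varepsilon)=\frac4{27}\kappa_dU^3$. So (3.1) yields
$$\limsup\,\sup_tA^\nu(t)\le\frac4{27}\kappa_d\int_0^T\!\!\int_{\partial\Omega}|u^e|^3+Cc .$$
Every subsequence has a further subsequence to which this applies. Gronwall's inequality in (3.2), followed by $c\to0$, completes the proof. ∎

## 4. Blow-up of Kato's layer

We prove Proposition 3.1. Let $(x_0,t_0)$ be a Lebesgue point of $\ell$ at which $\mu|_{\partial\Omega\times(0,T)}$ has the finite density $\varepsilon_0=\varepsilon(x_0,t_0)$. Almost every point has these properties. Take a chart $\Phi$ at $x_0$.

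**Step 1. The random rescaling.** Let $r_k\to0$ and
$$Q_k=(-r_k,r_k)^{d-1}\times(t_0-r_k,t_0+r_k).$$
Let $Q_k^*$ be the concentric cube, enlarged by the factor $1+1/k$. Let $\Lambda_k$ be the space-time layer of thickness $k\nu$ above $Q_k^*$.

For each $k$ we choose $\nu=\nu_k\le r_k/k^2$ so far along the sequence that, as $k\to\infty$,
$$\nu\int_{\Lambda_k}|\nabla u^\nu|^2\le(\varepsilon_0+o(1))|Q_k|,\qquad\int_{\Lambda_k}\big(\nu^{-1}|G^\nu|+|f^\nu|\big)=o(|Q_k|), \tag{4.1}$$
and the average of $\ell^\nu$ over $Q_k$ tends to $\ell(x_0,t_0)$. This is possible by the definitions of $\mu$ and $\ell$, by (R3), and because $f^\nu$ is bounded in $L^1L^2$.

Let $(z,t)$ be uniformly distributed in $Q_k$. Set
$$V_k(x,y,s)=(\Phi^*u^\nu)(z+\nu x,\,\nu y,\,t+\nu s)\quad\text{on }Z_k,$$
and $V_k=0$ elsewhere. On $Z_k$ this field is divergence free and vanishes at $y=0$. Since $\nabla\Phi=I+O(r_k)$ on the region concerned, (2.2) and (4.1) give
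$$\limsup_k\,\mathbb E\int_{Z_R}|\nabla V_k|^2\le(2R)^d\varepsilon_0\qquad\text{for every }R. \tag{4.2}$$
By the boundary condition, $\mathbb E\int_{Z_R}|V_k|^2$ is bounded as well.

Let $\psi\in C_c^\infty(H)$ be divergence free. Rescale it, push it forward to $\Omega$, and use the result as a test field. This gives
$$\frac d{ds}\int V_k\cdot M_k\psi=\int(V_k\otimes V_k-\nabla V_k):\nabla\psi+e_k(s). \tag{4.3}$$
Here $M_k$ is a time-independent matrix field that tends uniformly to $I$. The error $e_k$ consists of the rescaled terms $G^\nu$ and $\nu f^\nu$, and of $o(1)$ times the integral of $|V_k|^2+|V_k|+|\nabla V_k|$ over the support of $\psi$. By (4.1) and (4.2), $\mathbb E\int_{-R}^R|e_k|\,ds\to0$.

**Step 2. Tightness.** Apply Lemma 2.2 to $V_k(s+h)-V_k(s)$. By (4.3), the functions $b_j(s)=\int V_k\cdot M_k\psi_j$ have $\mathbb E\|b_j'\|_{L^1}$ bounded on bounded intervals. Moreover,
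$$\|b_j(\cdot+h)-b_j\|_{L^2}\le|h|^{1/2}\|b_j'\|_{L^1}.$$
It follows that, for $|h|\le1$,
$$\mathbb E\|V_k(\cdot+h)-V_k\|_{L^2(Z_R)}\le C_R\,\delta+C_{R,\delta}\big(|h|^{1/2}+o(1)\big).$$
Together with (4.2), this shows that $V_k$ is approximated in mean by its space-time mollifications, uniformly for large $k$. By the Kolmogorov–Riesz criterion, the laws of $V_k$ are tight in $L^2_{loc}(\overline H\times\mathbb R)$. Let $V$ be a limit in law.

**Step 3. Identification of the limit.** A fixed translation of $(x,s)$ moves the base point $(z,t)$ by $O(\nu)$. It changes the law of the base point by $O(\nu/r_k)$ in total variation. Hence the law of $V$ is translation invariant.

Extend all fields by zero to $y<0$. Lower semicontinuity in (4.2) shows that $V$ has zero trace and that $D(V)\le\varepsilon_0$.

For a divergence-free test field $\psi$, the functional
$$V\mapsto\iint V\cdot(\partial_s\psi+\Delta\psi)+V\otimes V:\nabla\psi$$
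is continuous on $L^2_{loc}$. By (4.3) its value at $V_k$ tends to zero in probability, for a countable dense set of $\psi$. So $V$ is almost surely a weak solution.

Finally, take $\xi\in C_c^\infty(\mathbb R^d)$ with integral $1$, and consider
$$V\mapsto-c^{-1}\iint\xi(x,s)B''(y/c)\,\partial_yV'=c^{-2}\iint\xi(x,s)B'''(y/c)\,V' .$$
This functional is continuous, and its values at $V_k$ have bounded second moments. Their expectation equals the tangential part of the average of $\ell^\nu$ over $Q_k$, up to $o(1)$. Therefore $\ell_c(V)=\ell'(x_0,t_0)$. ∎

## 5. Construction of a cell

For $Y\ge1$, let $\mathcal T_Y$ be the set of divergence-free Lipschitz fields $\varphi$ on $\overline H$ such that $|\nabla\varphi|\le1$, $\varphi=0$ on $\{y=0\}$, and $\varphi$ equals a constant $\varphi^\infty$ for $y\ge Y$. Then $|\varphi^\infty|\le Y$. Computing the flux through large boxes gives $\varphi^\infty_d=0$.

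For compactly supported $W$, we write
$$(\mathcal N_1(W),\varphi)=\int_H\partial_sW\cdot\varphi-(W\otimes W-\nabla W):\nabla\varphi.$$

**Proposition 5.1.** *Let $V$ be a wall layer with drag $\tau=|\tau|e_1\ne0$ and dissipation $D$. For all $Y\ge1$ and $\eta>0$ there are $L>0$, $m\ge|\tau|/4$, and a smooth divergence-free field $W$, periodic in $s$ and supported in a fixed compact subset of $(0,L)^d$, such that*
$$\operatorname{avg}_s\int|\nabla W|^2\le\frac{8D}{|\tau|}\,mL^{d-1}, \tag{5.1}$$
$$\operatorname{avg}_s\sup_{\varphi\in\mathcal T_Y}\big|(\mathcal N_1(W),\varphi)-mL^{d-1}\varphi_1^\infty\big|\le\eta\,mL^{d-1}. \tag{5.2}$$

*Proof.* Let $\beta(y)=\min(y/Y,1)$ and write $\varphi=\varphi^\infty\beta+\varphi_0$. The field $\varphi_0$ is divergence free, vanishes for $y=0$ and for $y\ge Y$, and satisfies $|\nabla\varphi_0|\le2$. Its flux $J(x)=\int_0^Y\varphi_0'\,dy$ satisfies
$$\operatorname{div}_xJ=0,\qquad|J|\le2Y^2. \tag{5.3}$$
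Suprema over $\varphi_0$ are taken over all fields with these properties. Fix $\eta_1>0$ with $\eta_1(1+3/\eta)<|\tau|/2$.

**Step 1. The pressure.** Let $V^\delta$ be the mollification of $V$ in $(x,s)$. Put
$$\Sigma=(V\otimes V)^\delta-\nabla V^\delta,\qquad\Xi=V^\delta\otimes V^\delta-(V\otimes V)^\delta .$$
Then $\int_0^Y\langle|\Xi|\rangle\,dy\to0$ as $\delta\to0$, and $\partial_sV^\delta+\operatorname{div}\Sigma=-\nabla P$ for some $P$. By the vertical component of this equation, $P$ differs from
$$P_2=-\Sigma_{dd}-\int_0^y\Big(\partial_sV_d^\delta+\sum_{j<d}\partial_j\Sigma_{dj}\Big)dy$$
by a function of $(x,s)$. The field $P_2$ is stationary, and $\int_0^Y\langle|P_2|\rangle\,dy<\infty$. Thus
$$\mathcal N_1(V^\delta)=\operatorname{div}\Xi-\nabla P_2-(g,0), \tag{5.4}$$
where $g=g(x,s)$ is curl free in $x$.

Integrate the tangential equations against $\beta_0\in C_c^\infty(0,1)$ with $\int\beta_0=1$. This expresses $g$ as a sum of $(x,s)$-derivatives of stationary fields and of $\int(\Sigma_{id})_{i<d}\,\beta_0'\,dy$. In particular $g$ is stationary and integrable. By Lemma 2.1, applied to the conditioned laws, $g$ has mean zero on every translation-invariant event.

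Let $\bar g(s)$ be the spatial average of $g$, and let $g_r$ be its mollification in $x$ at scale $r$. The mean ergodic theorem gives
$$\mathbb E|g_r-\bar g|\to0\quad(r\to\infty),\qquad\mathbb E\Big|\frac1h\int_0^h\xi(s/h)\,\bar g(s)\,ds\Big|\to0\quad(h\to\infty) \tag{5.5}$$
for each $\xi\in C_c^\infty(0,1)$. Since $g$ is curl free, we also have $g-g_r=\nabla_xq_r$, where $q_r$ is stationary and $\mathbb E|q_r|\le Cr\,\mathbb E|g|$.

**Step 2. One box.** We choose the parameters in the following order:

- $\delta$ is small.
- $N$ is an integer with $\mathbb E|g|\le N\eta_1$.
- $\chi\in C_c^\infty((0,N)\times(0,1)^{d-2})$ and $\xi\in C_c^\infty(0,1)$ take values in $[0,1]$. They equal $1$ outside a small fraction $\eta_2$ of their domains.
- $r$ is large, and then $h$ is large.

Let $Q=(0,Nh)\times(0,h)^{d-2}$ and $\theta=\chi(x/h)\xi(s/h)$. Let $\Theta$ be the product of $\theta$ with a fixed cutoff in $y/h$ that equals $1$ for $y\le h/2$ and vanishes for $y\ge h$. With Bogovskii's operator $\mathcal B$ on $Q\times(0,h)$, define
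$$W_0=\Theta V^\delta-Z,\qquad Z=\mathcal B[\nabla\Theta\cdot V^\delta].$$
Then $W_0$ is divergence free and belongs to $H_0^1(0,h;H_0^1(Q\times(0,h)))$.

Write $\mathbf M[F]=\mathbb E\,(h|Q|)^{-1}\int_0^hF\,ds$. By scaling, the norm of $\mathcal B:L^2\to H^1_0$, measured by the gradient, does not depend on $h$. Both $\langle|V^\delta|^2\rangle$ and $\langle|\partial_sV^\delta|^2\rangle$ are $o(y)$, by the first part of the proof of Lemma 2.1. Consequently, as $h\to\infty$,
$$\mathbf M\big[\|\nabla Z\|_2^2+\|\nabla\partial_sZ\|_2^2\big]\to0,\qquad\mathbf M\big[\|\nabla W_0\|_2^2\big]\le D+o(1). \tag{5.6}$$
By Poincaré's inequality, $Z$ and $\partial_sZ$ are also negligible in mean square on $\{y<Y\}$.

The difference between $(\mathcal N_1(W_0),\varphi_0)$ and $(\mathcal N_1(V^\delta),\theta\varphi_0)$ consists of three kinds of terms: those containing $Z$, those containing a derivative of $\theta$, and one containing $(\theta^2-\theta)V^\delta\otimes V^\delta$. So $\mathbf M$ of its supremum over $\varphi_0$ is $O(\eta_2)+o(1)$. By (5.4),
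$$(\mathcal N_1(V^\delta),\theta\varphi_0)=-\int\Xi:\nabla(\theta\varphi_0)+\int P_2\,\varphi_0\cdot\nabla\theta-\int\theta\,g\cdot J\,dx .$$
The first term is small by the choice of $\delta$, and the second is $O(1/h)$ in mean.

In the last term we make three replacements. First, replace $g$ by $g_r$. By (5.3) the error is $\int q_r\nabla\theta\cdot J$, which is $O(r/h)$ in mean. Next, replace $g_r$ by $\bar g$, using (5.5). Finally, replace $\chi(x/h)$ by $1_Q$, at a cost $O(\eta_2)$. With $\gamma(s)=\xi(s/h)\bar g(s)$, we obtain
$$\mathbf M[\mathcal R]\le\eta_1,\qquad\mathcal R(s):=\sup_{\varphi_0}\Big|(\mathcal N_1(W_0),\varphi_0)+\gamma(s)\cdot\int_QJ\,dx\Big|. \tag{5.7}$$

Define $m_0(s)\in\mathbb R^{d-1}$ by $m_0\cdot b=(\mathcal N_1(W_0),(b,0)\beta)$. The time derivative integrates to zero over $(0,h)$. Hence
$$\mathbf M[m_0]=\frac1Y\int_0^Y\big(\partial_y\langle V^{\delta\prime}\rangle-\langle V^{\delta\prime}V^\delta_d\rangle\big)dy+O(\eta_2)+o(1).$$
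Our choices make $|\mathbf M[m_0]-\tau|\le\eta_1$.

**Step 3. Choice of a sample.** Let $m$, $\mathcal D$ and $\mathcal E_0$ be the time averages over $(0,h)$ of $m_{0,1}/|Q|$, $\|\nabla W_0\|_2^2/|Q|$ and $\mathcal R/|Q|$. Put
$$\mathcal E=\mathcal E_0+|\operatorname{avg}_s\gamma|+N^{-1}\operatorname{avg}_s|\gamma| .$$
By (5.5)–(5.7), for large $h$ we have $\mathbb Em\ge|\tau|-\eta_1$, $\mathbb E\mathcal D\le2D$ and $\mathbb E\mathcal E\le3\eta_1$. Therefore some sample satisfies
$$m>\frac{|\tau|}4+\frac{|\tau|}{8D}\mathcal D+\frac{\mathcal E}\eta. \tag{5.8}$$
These quantities are continuous in $(W_0,\gamma)\in H^1_sH^1\times L^1$. By density we may assume that $W_0$ and $\gamma$ are smooth and compactly supported in their open domains. We extend them $h$-periodically in $s$.

**Step 4. Cancellation of $\gamma$.** Let $j_0$ be a large integer, and let $M$ be a much larger multiple of $2j_0N$. Put $L=Mh$, and divide $(0,L)^{d-1}$ into slabs
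$$S_i=\{iNh<x_1<(i+1)Nh\}.$$
Fill $S_i$ with copies of $W_0(\cdot,s_i)$, where $s_i=s+ih/j_0$, by successive reflections in the variables $x_2,\dots,x_{d-1}$. Let $W$ be the sum of all the copies. Their supports are disjoint, so (5.8) gives (5.1) and $m\ge|\tau|/4$.

Reflections preserve $m_{0,1}$ and cancel the other components of $m_0$. As $j_0\to\infty$, the average of $m_{0,1}(s_i)/|Q|$ over $i$ tends to $m$, uniformly in $s$. So for large $j_0$,
$$\big|(\mathcal N_1(W),\varphi^\infty\beta)-mL^{d-1}\varphi_1^\infty\big|\le\eta\,mL^{d-1}.$$

The class of fields $\varphi_0$ is invariant under these translations and reflections. Hence
$$(\mathcal N_1(W),\varphi_0)=-\int_{(0,L)^{d-1}}\Gamma\cdot J\,dx,$$
up to an error whose supremum has time average at most $\mathcal E_0L^{d-1}$. On $S_i$ we have $\Gamma=(\gamma_1(s_i),\pm\gamma_2(s_i),\dots,\pm\gamma_{d-1}(s_i))$. The sign of the $j$-th component alternates with $x_j$ on intervals of length $h$.

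On $S_i$, the components $j\ge2$ form the gradient of a sum of sawtooth functions bounded by $Ch|\gamma(s_i)|$. By (5.3) and the divergence theorem, their contribution is at most
$$CY^2h|\gamma(s_i)|\,|\partial S_i|\le CY^2N^{-1}|\gamma(s_i)|\,|S_i| .$$

The component $\Gamma_1$ depends only on $(x_1,s)$ and has period $j_0Nh$ in $x_1$. As $j_0\to\infty$, its mean in $x_1$ tends uniformly to $\operatorname{avg}_s\gamma_1$. The remainder is $\partial_1q(x_1,s)$ with $|q|\le2j_0Nh\sup|\gamma|$. By (5.3) again, this remainder contributes at most $CY^2(j_0N/M)\sup|\gamma|\,L^{d-1}$.

We now take $j_0$ large and then $M$ large. Since $\mathcal E<\eta m$, we obtain (5.2) with $CY^2\eta$ in place of $\eta$. As $\eta$ is arbitrary, the proposition follows. ∎

## 6. Construction of the approximate solution and proof of Theorem 1.3(2)

Assume that $\kappa_d>0$. By scaling and rotation, there is $\Lambda$ with the following property: for every $a>0$ some wall layer has $\tau=a^2e_1$ and $D\le\Lambda a^3$.

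Since $u^e$ slips, there are a patch of $\partial\Omega$, an interval $[t_0,t_1]\subset(0,T)$, and a smooth unit tangent field $e(x)$ such that $e\cdot u^e\ge c_0>0$ on the patch for $t\in[t_0,t_1]$.

Fix a nonzero smooth function $\theta\ge0$ supported in the patch. We take it so small that the following holds. For every continuous $0\le\tilde\theta\le4\theta$, there are sets $\{x_i\}$ in the patch, with mutual distances at least $4\sqrt d\,r$, such that
$$r^{d-1}\sum_i\delta_{x_i}\rightharpoonup\tilde\theta\,dS\qquad\text{as }r\to0. \tag{6.1}$$
Such sets are obtained by thinning a lattice in a chart.

Let $\alpha\in C_c^\infty(t_0,t_1)$ with $0\le\alpha\le1$, and let $\epsilon$ be the measure of $\{t\in(t_0,t_1):\alpha<1\}$. Put $t^*=(\min(t,t_1)-t_0)_+$ and $\bar\theta=\int_{\partial\Omega}\theta\,dS$.

### 6.1. The outer field

**Lemma 6.1.** *There are $a,c_1>0$ and $C$ with the following property. For all $\alpha$, $Y\ge1$ and $\eta>0$, there is a smooth divergence-free $v$, vanishing on $\partial\Omega$, such that $\|v(0)-u^e(0)\|\le\eta$ and*
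$$\int_0^T\sup_\varphi\Big|(\mathcal N_0(v)-f,\varphi)+a^2\alpha\int_{\partial\Omega}\theta\,e\cdot\varphi\Big|\,dt\le\eta, \tag{6.2}$$
$$\tfrac12\|v(t)\|^2+8\Lambda a^3\bar\theta\,t^*\le\tfrac12\|v(0)\|^2+\int_0^t(f,v)+C\epsilon+\eta, \tag{6.3}$$
$$(u^e,v-u^e)(T)-\int_0^T(f,v-u^e)\le-c_1+C\epsilon+\eta. \tag{6.4}$$
*The supremum in (6.2) is over divergence-free tangent fields with $|\nabla\varphi|\le1$ and $|\varphi|\le Y+\operatorname{diam}\Omega$.*

*Proof.* Extend $\theta$ and $e$ constantly along normals. Let $b(t)=a(t-t_0)$ and
$$R_0=a^2\alpha(t)\,\theta\,B'(\rho/b(t))\,(e\otimes n+n\otimes e).$$
For tangent $\varphi$,
$$(\operatorname{div}R_0,\varphi)=-\int R_0:\nabla\varphi-a^2\alpha\int_{\partial\Omega}\theta\,e\cdot\varphi. \tag{6.5}$$
Let $w$ be the smooth solution of the linearized Euler equations
$$\partial_tw+u^e\cdot\nabla w+w\cdot\nabla u^e+\nabla q=\operatorname{div}R_0,\qquad\operatorname{div}w=0,\qquad w\cdot n|_{\partial\Omega}=0,\qquad w(0)=0 .$$
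We have $\|\operatorname{div}R_0\|\le Ca^2\alpha\,b^{-1/2}$. The energy estimate then gives
$$\|w(t)\|^2+\|R_0(t)\|_{L^1}\le Ca^3t^*, \tag{6.6}$$
with $C$ independent of $a$ and $\alpha$. From the equations for $u^e$ and $w$, and from (6.5),
$$I(t):=(u^e,w)(t)-\int_0^t(f,w)=\int_0^t(\operatorname{div}R_0,u^e)\le Ca^3t^*-c_0a^2\bar\theta\,(t^*-\epsilon). \tag{6.7}$$

The matrix field
$$R=(|R_0|+|w|^2)\,\mathrm{Id}-R_0-w\otimes w$$
is continuous, symmetric and nonnegative. By (6.6), $\int\operatorname{tr}R\le Ca^3t^*$. Apply Lemma 8.1 to $u^e+w$ and $R$, and call the resulting field $z$. Put $v_1=u^e+w+z$.

Up to a gradient, $\mathcal N_0(u^e+w)-f=\operatorname{div}(R_0+w\otimes w)$. Also $R+R_0+w\otimes w$ is a multiple of the identity. Hence (6.5) and Lemma 8.1 give (6.2) for $v_1$, with an arbitrarily small error. In the same sense,
$$\tfrac12\|v_1(t)\|^2-\tfrac12\|v_1(0)\|^2-\int_0^t(f,v_1)\le I(t)+Ca^3t^* .$$
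By (6.7), a fixed small $a$ gives (6.3) and (6.4) for $v_1$.

Finally, let $v=v_1-K_\delta[v_1]$. By (2.1), this changes the left-hand side of (6.2) by $O(\delta)$, and changes $v_1$ by $O(\delta^{1/2})$ in $L^\infty L^2$. Take $\delta$ small. ∎

### 6.2. The inner field

Fix this value of $a$. Given $Y$ and $\eta$, let $W,L,m$ be as in Proposition 5.1 for the layer with $\tau=a^2e_1$. Use (6.1) with $r=L\nu$ and $\tilde\theta=a^2\theta/m\le4\theta$.

At each $x_i$ take a chart whose first direction is $e(x_i)$. Let $W_i$ be the push-forward of $W(\cdot/\nu,t/\nu)$. For small $\nu$ these fields have disjoint supports. Set
$$u_{in}=\alpha(t)\sum_iW_i .$$
Then $\sup_t\|u_{in}\|\to0$. By (5.1) and (6.1), uniformly in $t$,
$$\nu\int_0^t\|\nabla u_{in}\|^2\le8\Lambda a^3\bar\theta\,t^*+o(1). \tag{6.8}$$

Let $\mathcal T^\nu$ be the set of divergence-free Lipschitz fields that vanish on $\partial\Omega$ and satisfy
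$$|\nabla\varphi|\le1/\nu\ \text{ on }\{\rho<Y\nu\},\qquad|\nabla\varphi|\le1\ \text{ elsewhere}.$$
Such fields are bounded by $Y+\operatorname{diam}\Omega$. Their traces $\varphi^\sharp(x)=\varphi(x+Y\nu n)$, $x\in\partial\Omega$, are uniformly Lipschitz.

Pull back $\varphi\in\mathcal T^\nu$ by the chart at $x_i$ and rescale by $\nu$. On compact sets, the resulting field $\varphi_i$ has gradient at most $1+o(1)$ for $y<Y$, and $o(1)$ for $y>Y$. By the Arzelà–Ascoli theorem it lies within $o(1)$ of an element of $\mathcal T_Y$ on any fixed compact set, uniformly in $i$ and $\varphi$. For that element, $\varphi^\infty_1=e(x_i)\cdot\varphi^\sharp(x_i)+o(1)$. Since $W$ is smooth,
$$(\mathcal N_\nu(W_i),\varphi)=\nu^{d-1}\big[(\mathcal N_1(W)(t/\nu),\varphi_i)+o(1)\big].$$
We sum over $i$ and use (5.2) and (6.1). The result is
$$\limsup_{\nu\to0}\int_0^T\sup_{\varphi\in\mathcal T^\nu}\Big|(\mathcal N_\nu(u_{in}),\varphi)-a^2\alpha\int_{\partial\Omega}\theta\,e\cdot\varphi^\sharp\Big|\,dt\le a^2\bar\theta\,\eta+C_{W,Y}\,\epsilon. \tag{6.9}$$
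The last term accounts for the times at which $\alpha^2\ne\alpha$. The term containing $\alpha'$ is $O(\nu)$.

### 6.3. Matching

Let $u^\nu=v+u_{in}$. The products $v\otimes u_{in}$ and $u_{in}\otimes v$ are $O(\nu)$ on a layer of width $O(\nu)$. They therefore contribute $O(\nu)$ when tested against $\mathcal T^\nu$. The same holds for $\nu\Delta v$.

Any sequence $\varphi_\nu\in\mathcal T^\nu$ has a subsequence that converges boundedly in $\Omega$ to a field $\varphi$ admissible in (6.2). Along this subsequence, $\varphi_\nu^\sharp\to\varphi|_{\partial\Omega}$ uniformly. Thus (6.2), (6.9) and Fatou's lemma give
$$\limsup_{\nu\to0}\int_0^T\sup_{\varphi\in\mathcal T^\nu}|(\mathcal N_\nu(u^\nu)-f,\varphi)|\,dt\le C\eta+C_{W,Y}\,\epsilon. \tag{6.10}$$

For each integer $k$ we take $Y=k$ and $\eta=1/k$. We then choose $W$, then $\alpha$ with $(1+C_{W,Y})\epsilon\le1/k$, then $v$, and finally $\nu=\nu_k$ small. The integral in (6.10) is then at most $C/k$.

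Consider the space of matrix fields with the norm
$$\int_0^T\!\!\int_{\{\rho\ge k\nu\}}|G|+\nu^{-1}\int_0^T\!\!\int_{\{\rho<k\nu\}}|G| .$$
The gradients of divergence-free fields in $L^\infty(0,T;W_0^{1,\infty})$ form a weak-$*$ closed subspace of its dual. The smooth field $\mathcal N_\nu(u^\nu)-f$ is the divergence of some integrable matrix field. By the Hahn–Banach theorem and (6.10), it equals $\operatorname{div}G^\nu$ on our test fields for some $G^\nu$ of norm at most $C/k$. This proves (R3).

Condition (R1) is clear. Condition (R2) follows from (6.3) and (6.8), because $\nu\|\nabla v\|^2\to0$ for fixed $v$. Finally, (6.4) implies $\sup_t\|u^\nu-u^e\|\ge c>0$ for all large $k$. This proves Theorem 1.3(2). ∎

## 7. The vorticity formulation in two dimensions

Let $\nabla^\perp=(-\partial_y,\partial_x)$ and $\omega=\partial_xV_2-\partial_yV_1$. Call $\chi\in C_c^\infty(\mathbb R^3)$ *even* if it is even in $y$. For such $\chi$, the field $\nabla^\perp\chi$ is normal at the wall.

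**Proposition 7.1.** *Let $d=2$ and let $V$ be a wall layer. Suppose that, almost surely,*
$$\iint_{H\times\mathbb R}V\cdot\partial_s\psi+(V\otimes V-\nabla V):\nabla\psi=0,\qquad\psi=\nabla^\perp\chi, \tag{7.1}$$
*for every even $\chi$. Then $V=0$.*

*Proof.* Since $V$ has zero trace, integration by parts turns (7.1) into
$$\iint_{H\times\mathbb R}\omega\,(\partial_s\chi+V\cdot\nabla\chi+\Delta\chi)=0.$$
Extend $\omega$ and $V_1$ evenly in $y$, and $V_2$ oddly. The extended $V$ is divergence free and lies in $L^2_{loc}H^1_{loc}$. Moreover,
$$\partial_s\omega+\operatorname{div}(V\omega)=\Delta\omega\quad\text{in }\mathbb R^2\times\mathbb R .$$

Mollify this equation in space. Since $\nabla V$ and $\omega$ are in $L^2_{loc}$, the commutator with $V\cdot\nabla$ tends to zero in $L^1_{loc}$ by the lemma of DiPerna and Lions [DL, Lemma II.1]. Let
$$F(r)=\sqrt{1+r^2}-1,\qquad g(r)=\int_0^r\sqrt{F''}.$$
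Multiply the mollified equation by $F'$ of the mollified vorticity and pass to the limit. For all test functions $\phi\ge0$ we obtain
$$\iint|\nabla g(\omega)|^2\phi\le\iint F(\omega)\,(\partial_s\phi+V\cdot\nabla\phi+\Delta\phi).$$

Take $\phi=\xi(x,s)\beta(y/L)$, where $\int\xi=1$, and where $\beta=1$ on $[-1,1]$ and $\beta=0$ outside $[-2,2]$. Now take expectations. Stationarity, the bound $F(\omega)\le|\omega|$ and Lemma 2.1 give
$$\int_0^L\langle|\nabla g(\omega)|^2\rangle\le\frac C{L^2}\int_L^{2L}\langle|\omega|\rangle+\frac CL\int_L^{2L}\langle|V||\omega|\rangle\le CD^{1/2}\Big(L^{-3/2}+\Big(\int_L^\infty\langle\omega^2\rangle\Big)^{1/2}\Big).$$
The right-hand side tends to zero as $L\to\infty$. Since $g$ is strictly increasing, $\omega$ is constant in space. Because $D<\infty$, it vanishes. Thus $V$ has zero curl, divergence and trace, and $V=0$ as in Lemma 2.2. ∎

*Proof of Theorem 1.4.* The solutions are smooth up to the boundary for $t>0$. Let $\chi$ be even, and put $\psi=\nabla^\perp\chi$ and $\zeta=\chi|_{y=0}$. Rescale $\psi$ by $\nu$ around a point of $\partial\Omega\times(0,T)$, push it forward, and multiply (1.1) by the result.

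This test field is normal on the wall, and $n\cdot\partial_nu^\nu=0$ there. So the viscous boundary term vanishes. In rescaled variables, the pressure boundary term is $\pm P_\zeta^\nu$, evaluated at the base point. In the notation of Section 4,
$$\iint V_k\cdot\partial_s\psi+(V_k\otimes V_k-\nabla V_k):\nabla\psi=\pm P^\nu_\zeta(z,t)+e_k, \tag{7.2}$$
where $\mathbb E|e_k|\to0$ as in (4.3).

Suppose that $P^\nu_\zeta\to0$ in measure for every $\zeta$. When choosing $\nu_k$ in Section 4, we may also require that $P^\nu_\zeta(z,t)\to0$ in probability for a countable dense family of even $\chi$. The left-hand side of (7.2) is continuous on $L^2_{loc}$ once $-\nabla V:\nabla\psi$ is rewritten as $V\cdot\Delta\psi$. Hence the limit $V$ satisfies (7.1), and $V=0$ by Proposition 7.1. Proposition 3.1 then gives $\ell'=0$ almost everywhere, for every $c$. Convergence follows from (3.2).

Conversely, suppose that $u^\nu\to u^e$ in $L^\infty L^2$. The energy inequality and the energy equality for $u^e$ give
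$$\mathcal D_\nu:=\nu\int_0^T\|\nabla u^\nu\|^2\to0.$$
Use the same test fields at every boundary point and integrate over the base point. By (2.2), every $\zeta$ satisfies
$$\iint|P_\zeta^\nu|\,d\sigma\,dt\le C\big(\mathcal D_\nu^{1/2}+\mathcal D_\nu+\nu\big)\to0$$
on each compact subinterval of $(0,T)$. ∎

## 8. Appendix

The following lemma is one step of the plane-wave construction of De Lellis and Székelyhidi [DS]. We include a proof in the form that was used above.

**Lemma 8.1.** *Let $u$ be smooth and divergence free on $\overline\Omega\times[0,T]$. Let $R$ be a continuous, symmetric, nonnegative matrix field, and let $\eta>0$. There is a smooth divergence-free $z$, compactly supported in $\Omega\times(0,T)$, such that*
$$\int_0^T\sup_{\|\varphi\|_{W^{1,\infty}}\le1}\Big|(\mathcal N_0(u+z)-\mathcal N_0(u),\varphi)+\int R:\nabla\varphi\Big|\,dt\le\eta,$$
*and, for every $t$,*
$$|(z(t),\varphi)|\le\eta\|\varphi\|_{W^{1,\infty}},\qquad\|z(t)\|^2\le\int_\Omega\operatorname{tr}R(t)+\eta .$$

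*Proof.* First let $R=b\otimes b$ with $b$ continuous. Cover all but a small part of $\Omega\times(0,T)$ by small disjoint cubes $Q$. Choose $\chi_Q\in C_c^\infty(Q)$, with $0\le\chi_Q\le1$, equal to $1$ on most of $Q$.

Let $u_Q$ and $b_Q$ be the values at the centre of $Q$. Choose a unit vector $\xi_Q\perp b_Q$, and put $\vartheta_Q=\lambda\,\xi_Q\cdot(x-u_Qt)$. Define
$$z=\sum_Q\operatorname{div}\Big(\frac{\sqrt2}\lambda\,\chi_Q\sin\vartheta_Q\,(b_Q\otimes\xi_Q-\xi_Q\otimes b_Q)\Big)=\sum_Q\sqrt2\,\chi_Q\,b_Q\cos\vartheta_Q+O(\lambda^{-1}).$$
On $Q$,
$$\mathcal N_0(u+z)-\mathcal N_0(u)=(\partial_t+u_Q\cdot\nabla)z+\operatorname{div}\big(z\otimes(u-u_Q)+(u-u_Q)\otimes z\big)+\operatorname{div}(z\otimes z).$$
The first term is an oscillation with bounded smooth amplitude, so it is $O(1/\lambda)$ against Lipschitz fields. The stress in the second term is small when the cubes are small. For the third term,
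$$z\otimes z=\chi_Q^2\,b_Q\otimes b_Q\,(1+\cos2\vartheta_Q)+O(\lambda^{-1}).$$
The oscillating part has divergence $(b_Q\cdot\nabla\chi_Q^2)\,b_Q\cos2\vartheta_Q$, which is again $O(1/\lambda)$ against Lipschitz fields.

The sum $\sum_Q\chi_Q^2\,b_Q\otimes b_Q$ is close to $R$ in $L^1$, and its trace is at most $|b|^2$ plus a uniformly small error. Choosing first the cubes and then $\lambda$ gives the three assertions.

In general $R=\sum_{j=1}^db_j\otimes b_j$, where the $b_j$ are the columns of $R^{1/2}$. Apply the first case $d$ times in succession. Each new oscillation can be made almost orthogonal to the earlier ones, so the energies add up to an arbitrarily small error. ∎
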